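# Limit sets of the fourth Painlevé equation and of its non-integrable deformations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the limit sets at infinity for an infinite-dimensional family of equations that contains the fourth Painlevé equation and whose general member has movable branch points. In all but countably many directions, every solution either tends to an equilibrium or equidistributes on one cubic curve, which depends only on the direction. The second case holds for almost all solutions and forces infinitely many zeroes and singularities. For the fourth Painlevé equation itself, we obtain the smallest compact set in Okamoto's space that contains all limit sets.

## 1. Introduction

We consider the system

$$
\frac{dy_1}{dx}=-y_1\big(y_1+2y_2+2a(x)\big)-2\alpha_1(x),\qquad
\frac{dy_2}{dx}=y_2\big(2y_1+y_2+2a(x)\big)-2\alpha_2(x)
\tag{1.1}
$$

as $x\to\infty$ in the complex plane. Here $a$ is a polynomial of degree $d\ge1$, and $\alpha_1,\alpha_2$ are arbitrary polynomials of degree less than $2d$. If $\alpha_1$ is constant, then $y=y_1$ satisfies

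$$
y_{xx}=\frac{y_x^2}{2y}+\frac32y^3+4ay^2+2(a^2-\alpha)y+\frac{\beta}{y},\qquad \alpha=a_x-\alpha_1-2\alpha_2,\quad \beta=-2\alpha_1^2 .
$$

For $a=x$ and constant $\alpha$, this is the fourth Painlevé equation $\mathrm P_{\rm IV}$. Up to affine changes of variables, no other member of (1.1) has the Painlevé property.

We show that the limit sets are nevertheless the same for the whole family. Along every ray outside a countable set, the limit set of $(y_1/a,y_2/a)$ is either one of four equilibria or a whole cubic curve determined by the direction (Theorem 5.6). The first case occurs only for a set of initial values of real codimension at least two. In the second case, $y_1$ vanishes and blows up infinitely often, arbitrarily close to the ray (Theorem 5.7).

After passing to Boutroux coordinates, we treat a larger class: decaying affine perturbations of the autonomous limit of $\mathrm P_{\rm IV}$ whose divergence is asymptotic to $-2\kappa/z$. The results hold when $\operatorname{Re}\kappa>0$, and fail when $\operatorname{Re}\kappa<0$ or $\kappa=0$. The argument has three parts: (i) a local study at the base points, which replaces the resolution of singularities; (ii) a rescaling estimate, which shows that infinite energy is repelling (Theorem 4.2); and (iii) averaging by means of a Lyapunov function, completed by a study of the motion near the singular cubics.

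Joshi and Radnović [9], following [3, 5], proved that the limit set of a solution of $\mathrm P_{\rm IV}$ in Okamoto's space is compact, connected and invariant, and lies in an unspecified universal compact set. They deduced that non-special solutions have infinitely many poles and zeroes. Corollary 5.8 identifies the optimal such compact set. Steinmetz [14] studied the cluster set of the energy by rescaling. Elliptic asymptotics of $\mathrm P_{\rm IV}$ for generic monodromy data were announced by Kapaev [10] and proved by Shimomura [13]. Their formulae include the phase, which we do not determine. All these works use the Painlevé property or isomonodromy.

Averaging the energy over a period goes back to Boutroux [2] and to Joshi and Kruskal [7]; see [8] for $\mathrm P_{\rm IV}$. Deformation and variational approaches to Boutroux curves appear in [1, 4]. For non-integrable equations, logarithmic singularities of cubic Hamiltonian systems are discussed in [11], and particular real solutions of a perturbed $\mathrm P_{\rm I}$ are constructed in [6]. We know of no earlier description of the limit sets of all solutions of a non-integrable deformation of $\mathrm P_{\rm IV}$.

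Section 2 introduces the class of systems and their singular points. Section 3 concerns the singular cubics and the Boutroux cubics. Section 4 treats large energies, and Section 5 contains the main theorems. Three calculations are deferred to Appendix A.

## 2. The system in Boutroux coordinates

The substitution $y_1=au$, $y_2=av$, $z=\int_0^xa\,dx$ turns (1.1) into

$$
u'=-u(u+2v+2)-\frac{2\alpha_1}{a^2}-\frac{a_x}{a^2}u,\qquad
v'=v(2u+v+2)-\frac{2\alpha_2}{a^2}-\frac{a_x}{a^2}v,
\tag{2.1}
$$

where $'=d/dz$. Write $P=(u,v)$, $E=-uv(u+v+2)$ and $X=(E_v,-E_u)$.

Fix an integer $\nu\ge1$ and let $\Sigma$ be the universal cover of $\{|z|>R_0\}$, where $R_0>0$. A function on $\Sigma$ is *small* if it is a convergent power series in $z^{-1/\nu}$ without constant term. We study the systems

$$
P'=X(P)+M(z)P+m(z),
\tag{2.2}
$$

where the matrix $M$ and the vector $m$ have small entries, and $\hat\kappa(z)=-\frac z2\operatorname{tr}M(z)$ has a finite limit $\kappa$. System (2.1) is of this form, with $\nu=d+1$ and $\kappa=d/(d+1)$.

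Put $P_c=(-\frac23,-\frac23)$. A divergence-free affine vector field is Hamiltonian, so

$$
P'=(K_v,-K_u)-\frac{\hat\kappa}{z}(P-P_c),\qquad K=E+k,
$$

where $k(z,P)$ is a polynomial of degree at most two in $P$ with small coefficients. Along a solution,

$$
K'=k_z-\frac{\hat\kappa}{z}(P-P_c)\cdot\nabla K,
\tag{2.3}
$$

and the coefficients of $zk_z$ are small.

A *path of direction $\varphi$* is a $C^1$ curve $\Gamma:\ z=z(r)$, $r\ge r_0\ge1$, in $\Sigma$, parametrised by arc length, with $dz/dr\to e^{i\varphi}$. The end of a ray in the $x$-plane gives such a path. We write $P(r)$ and $K(r)$ for values along $\Gamma$.

### 2.1 Singular points

Let $X_0=(-u(u+2v),\,v(2u+v))$ be the quadratic part of $X$. Its Hamiltonian is $E_0=-uv(u+v)$. System (2.2) and its rescalings $P\mapsto P/\lambda$, $\tau=\lambda(z-z_0)$ have the form

$$
\frac{dP}{d\tau}=X_0(P)+\tilde M(\tau)P+\tilde m(\tau).
\tag{2.4}
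$$

The base points in $\mathbb{CP}^2$ are $b_0=[1:0:0]$, $b_1=[1:-1:0]$ and $b_2=[0:1:0]$. Near $b_0$ we use the coordinates $t=1/u$, $\eta=v/u$. The map $(u,v)\mapsto(v,-u-v)$ preserves $X_0$ and permutes the $b_j$, so it carries these coordinates to $b_1$ and $b_2$. Let $U_j(\delta)=\{|t|<\delta,\ |\eta|<\delta\}$ be the corresponding neighbourhood of $b_j$.

**Lemma 2.1 (Behaviour near a base point).** *There are $\delta_1,C>0$ with the following property. Let the entries of $\tilde M,\tilde m$ be holomorphic and bounded by $3$ for $|\tau-\tau_0|<1$, and let $P(\tau_0)\in\mathbb C^2\cap U_j(\delta)$ with $\delta\le\delta_1$. Then there is $\tau_*\ne\tau_0$ such that $P$ continues holomorphically to the domain*

$$
0<|\tau-\tau_*|<2|\tau_0-\tau_*|,\qquad \Big|\arg\frac{\tau-\tau_*}{\tau_0-\tau_*}\Big|<3\pi
$$

*on the surface of the logarithm. There $P\in U_j(C\delta)$ and $|t/(\tau-\tau_*)-1|\le C\delta$. As $\tau\to\tau_*$, we have $P\to b_j$ and $t/(\tau-\tau_*)\to1$.*

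*Proof.* For small $t$ and $\eta$,

$$
\frac{dt}{d\tau}=1+2\eta+O(t),\qquad t\frac{d\eta}{d\tau}=3\eta(1+\eta)+O(t).
\tag{2.5}
$$

With $\zeta=\log t$ as independent variable, this becomes

$$
\frac{d\tau}{d\zeta}=t\big(1+O(|t|+|\eta|)\big),\qquad \frac{d\eta}{d\zeta}=3\eta+O(|t|+|\eta|^2).
$$

We solve these equations in the half-strip $\operatorname{Re}(\zeta-\zeta_0)<2$, $|\operatorname{Im}(\zeta-\zeta_0)|<4\pi$.

Where $\operatorname{Re}\zeta\ge\operatorname{Re}\zeta_0$, Gronwall's inequality gives $\eta=O(\delta)$. When $\zeta$ moves to the left, the derivative of $|\eta|$ is at most $-2|\eta|+O(|t|)$. Hence $\eta$ and $\tau-\tau_0$ are $O(\delta)$ throughout, the solution exists on the whole half-strip, and $\eta\to0$ as $t\to0$.

Integration gives a point $\tau_*$ with $\log(\tau-\tau_*)=\zeta+O(\delta)$, where the error tends to zero with $t$. By Rouché's theorem, this relation can be inverted holomorphically on the stated domain. ∎

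We call $\tau_*$, and the corresponding value of $z$, a *singular point of type $j$*. If a path runs into one, we pass it along a small semicircle, on a side that may be chosen freely each time, and we put $P=b_j$ at the point itself. Then $P(r)$ is continuous with values in $\mathbb{CP}^2$.

**Remark 2.2.** For (1.1), the pair $(y_1,y_2)$ tends to $(\infty,0)$, $(\infty,\infty)$ and $(0,\infty)$ at points of types $0$, $1$ and $2$. Such a point is a branch point unless the derivative of $\alpha_2$, of $a_x-\alpha_1-\alpha_2$, or of $\alpha_1$, respectively, vanishes there. See Appendix A.1.

### 2.2 The autonomous system

Let $\mathcal C_h\subset\mathbb{CP}^2$ be the closure of $\{E=h\}$. Every level curve of $E$ or $E_0$ meets the line at infinity transversally at $b_0,b_1,b_2$. By (2.5), the corresponding field $X$ or $X_0$ is holomorphic on the curve at these points. The solutions of both autonomous systems are therefore meromorphic in $\mathbb C$.

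**Lemma 2.3 (Passing the singular points).** *Let $Q$ be a solution of one of these autonomous systems, finite at $0$ and at $e^{i\theta}T$. Let $P_n$ solve systems (2.4) whose coefficients converge to the autonomous ones locally uniformly in $\mathbb C$, and let $P_n(0)\to Q(0)$. Let $\gamma_n:[0,T]\to\mathbb C$ start at $0$ and converge in $C^1$ to $s\mapsto e^{i\theta}s$.*

*Then, for large $n$, $P_n$ can be continued along $\gamma_n$ and meets finitely many singular points. However these are passed,*

1. *$P_n(\gamma_n(s))\to Q(e^{i\theta}s)$ uniformly in $\mathbb{CP}^2$;*
2. *the same final germ is obtained along a path of bounded length on which $P_n$ is uniformly bounded and $P_n-Q\to0$ uniformly.*

*Proof.* Surround each pole of $Q$ on the segment by a closed disc of small radius $\rho$. Between the discs, continuous dependence applies.

At the point where $\gamma_n$ enters a disc, Lemma 2.1 applies with $\delta=O(\rho)$. It gives a singular point $\tau_*$ at distance $O(\rho^2)+o(1)<\rho/4$ from the centre. Inside the disc, $\gamma_n$ is a graph over the direction $e^{i\theta}$. Together with its semicircle, if there is one, it therefore misses one of the two half-lines from $\tau_*$ perpendicular to that direction.

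The disc slit along this half-line is simply connected and lifts into the domain of Lemma 2.1. It contains a boundary arc joining the entry and exit points of $\gamma_n$. Continuation along $\gamma_n$ thus agrees with continuation along that arc, on which continuous dependence again applies. Induction on the discs proves (2).

Inside a disc, both $P_n$ and $Q$ are within $O(\rho)$ of the same $b_j$. Since $\rho$ is arbitrary, (1) follows. ∎

## 3. The special cubic curves

We use the form

$$
\vartheta=(v+\tfrac23)\,du-(u+\tfrac23)\,dv .
$$

It differs from $2v\,du$ by an exact form, and it has no residues on any $\mathcal C_h$ (Appendix A.2). Along solutions of $dP/d\tau=X(P)$, it equals $(P-P_c)\cdot\nabla E\,d\tau$.

### 3.1 Singular cubic curves

The curve $\mathcal C_h$ is smooth unless $h$ is one of the two *singular values* $h_*=0,-\frac8{27}$. The curve $\mathcal C_0$ is a triangle with nodes $(0,0)$, $(-2,0)$, $(0,-2)$, at which $DX$ has eigenvalues $\pm2$. The curve $\mathcal C_{-8/27}$ has the single node $P_c$, with eigenvalues $\pm2i/\sqrt3$. These four nodes are the equilibria of $X$.

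The flow identifies each component of the smooth part of $\mathcal C_{h_*}$ with $\mathbb C/\omega_*\mathbb Z$, where $\omega_*=\pi i$ and $\omega_*=\sqrt3\,\pi$ respectively.

We call $h_*$ *hyperbolic* for $\varphi$ if $e^{i\varphi}\notin\mathbb R\omega_*$. Equivalently, the eigenvalues of $e^{i\varphi}DX$ at its nodes have non-zero real parts. Every non-constant orbit $s\mapsto Q(e^{i\varphi}s)$, $s\in\mathbb R$, on $\mathcal C_{h_*}$ then runs from a node to a node. By Appendix A.3, *the integral of $\vartheta$ over such an orbit is non-zero, and is the same for all such orbits*.

### 3.2 Boutroux cubic curves

For a regular value $h$, choose a basis $\gamma_1,\gamma_2$ of cycles on $\mathcal C_h$ and put

$$
I_j=\oint_{\gamma_j}v\,du,\qquad \omega_j=\frac{dI_j}{dh}=\oint_{\gamma_j}d\tau .
$$

Orient the basis so that $A=\operatorname{Im}(\bar\omega_1\omega_2)>0$. Legendre's relation (Appendix A.2) reads

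$$
\omega_1I_2-\omega_2I_1=-2\pi i.
\tag{3.1}
$$

The functions

$$
S(h)=\operatorname{Im}(\bar I_1I_2),\qquad F(h)=S(h)+2\pi\operatorname{Re}(e^{2i\varphi}h)
$$

do not depend on the oriented basis. The first is the usual Kähler potential of a family of periods.

Let $L_h:\mathbb C\to\mathbb C$ be the real-linear map with $L_h(\omega_j)=I_j$. Since $S_{\bar h}=(\bar\omega_1I_2-\bar\omega_2I_1)/2i$, relation (3.1) gives $L_h(\tau)=(S_{\bar h}\tau+\pi\bar\tau)/A$. Hence

$$
e^{-i\varphi}L_h(e^{i\varphi})=\frac{F_{\bar h}}{A},\qquad
\operatorname{Re}(e^{i\varphi}I_j)=\operatorname{Re}\big(\omega_jL_h(e^{i\varphi})\big).
\tag{3.2}
$$

A regular value is therefore critical for $F$ exactly when it solves the Boutroux equations

$$
\operatorname{Re}(e^{i\varphi}I_1)=\operatorname{Re}(e^{i\varphi}I_2)=0.
\tag{3.3}
$$

Their unique solvability is known [10, 13]. We need it in the following form.

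**Proposition 3.1.** *The function $F$ extends to a $C^1$ function on $\mathbb C$ that tends to $+\infty$ at infinity. It has exactly one critical point $h_\varphi$, which depends continuously on $\varphi$. A singular value equals $h_\varphi$ exactly when it is not hyperbolic for $\varphi$. In particular, $\mathcal C_{h_\varphi}$ is smooth exactly when $\varphi\notin\frac\pi2\mathbb Z$.*

*Proof.* We have $2I_j=\oint(3h+2uv)\,d\tau$. As $h\to\infty$, the curve $|h|^{-1/3}\mathcal C_h$ approaches the smooth cubic $E_0=h/|h|$. It follows that $S\sim c|h|^{4/3}$ with $c>0$, so $F\to+\infty$.

At a regular value, $F_{h\bar h}=A$. Differentiating (3.1) gives $d\omega_j/dh=\chi I_j$ for some function $\chi(h)$, and hence $F_{hh}=\chi S$. Equations (3.3) imply $S=0$. Thus every regular critical point is a strict local minimum.

Near a singular value with $n$ nodes, put $\epsilon=h-h_*$. By the Picard–Lefschetz formula, there is a basis in which $\omega_1$ and $\omega_2-\frac n{2\pi i}\omega_1\log\epsilon$ are holomorphic and $\omega_1(h_*)=\omega_*$. Then $I_2$ is bounded while $\omega_2\to\infty$, so (3.1) forces $I_1(h_*)=0$. Consequently $I_2-\frac n{2\pi i}I_1\log\epsilon$ is holomorphic, and by (3.1) its value at $h_*$ is $-2\pi i/\omega_*$. Therefore

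$$
F=F(h_*)+2\pi\operatorname{Re}\Big[\Big(e^{2i\varphi}-\frac{\omega_*}{\bar\omega_*}\Big)\epsilon\Big]+\frac n{2\pi}|I_1|^2\log\frac1{|\epsilon|}+O(|\epsilon|^2),
$$

with a smooth remainder. So $F$ is $C^1$, and $h_*$ is critical exactly when $e^{i\varphi}\in\mathbb R\omega_*$. In that case it is again a strict local minimum.

A $C^1$ function on $\mathbb R^2$ that tends to $+\infty$ and has two strict local minima also has a critical point that is not a local minimum [15, Theorem II.1.1]. The global minimum is thus the only critical point of $F$. Being unique, it depends continuously on $\varphi$. ∎

We call $\varphi$ *resonant* if $\varphi\in\frac\pi2\mathbb Z$, or if $\mathcal C_{h_\varphi}$ is smooth and has a non-zero period in $\mathbb Re^{i\varphi}$.

**Lemma 3.2.** *The set of resonant directions is countable.*

*Proof.* If a period $\omega_\gamma\neq0$ lies in $\mathbb Re^{i\varphi}$, then $I_\gamma(h_\varphi)=L_{h_\varphi}(\omega_\gamma)=0$ by (3.2). Since $dI_\gamma/dh=\omega_\gamma\ne0$, this leaves countably many values of $h_\varphi$. Each determines $\varphi$ modulo $\pi$, through $S_{\bar h}=-\pi e^{-2i\varphi}$. ∎

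## 4. The solutions near the infinity set

In [9], the infinity set of the limiting surface is the fibre $E=\infty$. We measure closeness to it by the size of $K$ away from singular points.

Fix $R\ge2$ so large that every solution $Q$ of $X_0$ with $|E_0|\le1$ has, on each segment of length $1$, a point where $|Q|<R/2$. This is possible because otherwise $Q$ would stay near one $b_j$ on the whole segment, with $t=O(1/R)$ and $|dt/d\tau-1|\le\frac12$.

Fix a path $\Gamma$. Given $\Lambda\ge1$, put $\lambda(r)=\max(\Lambda,|K(r)|^{1/3})$. We call $r$ a *regular time* if $P(r)$ is finite and $|P(r)|\le R\lambda(r)$.

**Lemma 4.1.** *There are $\Lambda_0$ and $C$, depending only on the system and on $\Gamma$, such that the following holds for $\Lambda\ge\Lambda_0$. Let $r$ be a regular time, $\lambda=\lambda(r)$ and $z=z(r)$. However singular points are passed, the solution continues to a regular time $\tilde r\in[r+1/\lambda,\,r+2/\lambda]$, and*

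$$
\Big|K(\tilde r)-K(r)+3\hat\kappa(z)K(r)\frac{z(\tilde r)-z}{z}\Big|\le\frac{C\lambda}{r}.
\tag{4.1}
$$

*Proof.* Otherwise there is a sequence of counterexamples with $\Lambda\to\infty$ and $C\to\infty$. Rescale each at $z(r)$ by $\lambda$. Along a subsequence, the initial values converge. The rescaled paths converge in $C^1$ to a segment of some direction $\theta$, because $dz/dr$ is uniformly continuous.

The limit $Q$ solves the system $X_0$ and has $|E_0|\le1$. Choose $T\in[1,2]$ with $|Q(e^{i\theta}T)|<R/2$, and put $\tilde r=r+T/\lambda$. By Lemma 2.3, the solution reaches $\tilde r$, and $K(\tilde r)-K(r)=o(\lambda^3)$. Hence $\lambda(\tilde r)/\lambda\to1$, and $\tilde r$ is regular.

The same lemma lets us reach $z(\tilde r)$ along a path of length $O(1/\lambda)$ on which $P=O(\lambda)$. The polynomial $(P-P_c)\cdot\nabla K-3K$ has degree at most two, so on that path (2.3) gives

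$$
K'=-\frac{3\hat\kappa}{z}K+O(\lambda^2/r).
$$

Thus $K$ varies there by $O(\lambda^2/r)$, while $\hat\kappa/z$ varies by $O(1/(\lambda r^2))$. Integration gives (4.1) with a bounded constant, a contradiction. ∎

Given an initial value $P(r_0)\in\mathbb C^2$, take $\Lambda\ge\max(\Lambda_0,|P(r_0)|)$. Lemma 4.1 produces regular times $r_0<r_1<\cdots$. Put $K_n=K(r_n)$.

**Theorem 4.2.**

1. *We have $r_n\to\infty$. Thus every solution can be continued along the whole of $\Gamma$.*
2. *Let $\varepsilon>0$. If $\Lambda$ and $r_n$ are sufficiently large and $|K_n|\ge\Lambda^3$, then*
$$
\Big|\log\Big|\frac{K_{n+1}}{K_n}\Big|+3\operatorname{Re}\kappa\,\log\frac{r_{n+1}}{r_n}\Big|\le\varepsilon\log\frac{r_{n+1}}{r_n}.
$$
3. *If $\operatorname{Re}\kappa>0$ and $\Lambda$ is sufficiently large, then $K_n$ and $P(r_n)$ are bounded, the gaps $r_{n+1}-r_n$ lie between two positive constants, and $K_{n+1}-K_n=O(1/r_n)$.*

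*Proof.* By (4.1), $K_{n+1}-K_n=O(\lambda(r_n)^2/r_n)$. So $\lambda(r_{n+1})\le\lambda(r_n)+O(1)$, and $\sum1/\lambda(r_n)$ diverges. This proves (1).

If $|K_n|\ge\Lambda^3$, then (4.1) and $z(r)\sim re^{i\varphi}$ give

$$
\frac{K_{n+1}}{K_n}=1+\frac{r_{n+1}-r_n}{r_n}\big(-3\kappa+o(1)+O(1/\Lambda)\big),
$$

which proves (2).

For (3), take $\varepsilon=\operatorname{Re}\kappa$. For large $n$, a step that starts from $|K_n|\ge\Lambda^3$ decreases $|K_n|$, and any other step changes it by $O(1/r_n)$. So $\lambda(r_n)$ is bounded, and the assertions follow. ∎

**Remark 4.3.** If $\operatorname{Re}\kappa<0$, part (2) gives solutions with $K_n\to\infty$. These tend to the line at infinity: otherwise $P$ would be bounded on arbitrarily remote intervals of a fixed length, and such intervals contain times $r_n$. The case $\kappa=0$ includes the autonomous system, in which every energy occurs. The hypothesis on $\kappa$ in the next section therefore cannot be dropped.

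## 5. The limit set

From now on $\operatorname{Re}\kappa>0$. We fix a path $\Gamma$ of direction $\varphi$, a solution continued along it, and times $r_n$ as in Theorem 4.2(3). The *limit set* $\Omega$ is the set of limit points of $P(r)$ in $\mathbb{CP}^2$ as $r\to\infty$.

**Lemma 5.1.** *Every sequence $s_k\to\infty$ has a subsequence along which $P(s_k+s)\to Q(e^{i\varphi}s)$ in $\mathbb{CP}^2$, locally uniformly for $s\in\mathbb R$. Here $Q$ is a solution of $X$ whose energy is a cluster value of $(K_n)$. If $T_k\to T>0$ and $Q$ is finite at $0$ and $e^{i\varphi}T$, then*

$$
z(s_k)\big(K(s_k+T_k)-K(s_k)\big)\longrightarrow-\kappa\int_0^{e^{i\varphi}T}Q^*\vartheta .
\tag{5.1}
$$

*Proof.* For each integer $l$, apply Lemma 2.3 from the last $r_n$ before $s_k-l$, where $P$ is bounded. A diagonal argument gives $Q$. For (5.1), integrate (2.3) along the path of Lemma 2.3(2), on which $zk_z\to0$. ∎

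**Lemma 5.2 (Averaging).** *Let $B$ be a compact set of regular values with $h_\varphi\notin B$. There is an integer $l$ such that*

$$
F(K_{n+l})\le F(K_n)-\frac1{r_n}
$$

*for all large $n$ with $K_n\in B$.*

*Proof.* Let $G$ be a closed ball containing all $P(r_n)$. By compactness, for $h\in B$ any two points of $\mathcal C_h\cap G$ are joined in $\mathcal C_h\cap\mathbb C^2$ by a path on which $\int d\tau$ and $\int\vartheta$ are uniformly bounded. On a closed cycle, $\oint\vartheta=2L_h(\oint d\tau)$. Hence

$$
\int_0^\tau Q^*\vartheta=2L_h(\tau)+O(1)
$$

whenever $Q$ has energy $h\in B$ and $Q(0),Q(\tau)\in G$. The bound does not depend on $\tau$.

Fix $l$, and take any sequence of indices $n\to\infty$ with $K_n\in B$. Along a subsequence, $K_n\to h$ and $r_{n+l}-r_n\to T$, where $T\ge c_0l$ with a fixed $c_0>0$. By (5.1) and (3.2), along a further subsequence,

$$
r_n(K_{n+l}-K_n)\longrightarrow-2\kappa T\frac{F_{\bar h}}{A}+O(1).
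$$

Therefore

$$
r_n\big(F(K_{n+l})-F(K_n)\big)\longrightarrow-4T\operatorname{Re}\kappa\,\frac{|F_h|^2}{A}+O(1).
$$

The error is bounded independently of $l$, and $|F_h|^2/A$ has a positive minimum on $B$. For large $l$, every such limit is less than $-2$. ∎

**Proposition 5.3.** *The sequence $K_n$ converges to a point of $Z=\{h_\varphi,0,-\frac8{27}\}$.*

*Proof.* Suppose that $F(K_n)$ does not converge. Choose a non-degenerate closed interval that lies strictly between its lower and upper limits and misses $F(Z)$. Its preimage $B$ is compact, so Lemma 5.2 provides an integer $l$. The sequence $F(K_{kl})$ has the same lower and upper limits, and its increments tend to zero. For large $k$ it decreases whenever it lies in the interval, so it cannot cross the interval upwards. This contradiction shows that $F(K_n)$ converges.

Suppose next that $h\notin Z$ is a cluster value. Let $B$ be a closed disc about $h$ that misses $Z$, with its integer $l$. Infinitely often, $K_{kl}$ lies in the concentric disc of half the radius. Its increments are $O(1/r_{kl})$, and $\sum1/r_{kl}=\infty$. So each time it remains in $B$ until the sum of the terms $1/r_{kl}$ reaches a fixed positive number. By Lemma 5.2, $F$ then drops by that number, which contradicts its convergence.

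The cluster set thus lies in $Z$. It is connected because $K_n$ is bounded and $K_{n+1}-K_n\to0$. ∎

It remains to understand convergence to a singular value. We use a standard estimate for saddles.

**Lemma 5.4.** *Let $H$ be a $2\times2$ matrix whose eigenvalues have real parts $\pm2\mu$, with $\mu>0$, and write $Y=Y_++Y_-$ accordingly. There are $\varepsilon_0,C>0$ with the following property. If $p\ge1/\mu$, $c\ge0$ and $|dY/dr-HY|\le\varepsilon_0|Y|+c/r$ on $[p,q]$, then*

$$
|Y(r)|\le C\Big(|Y_-(p)|e^{-\mu(r-p)}+|Y_+(q)|e^{-\mu(q-r)}+\frac cr\Big).
$$

*Proof.* Let $g(r)$ be the bracket plus an arbitrarily small positive constant. Then $g(s)\le e^{\mu|r-s|}g(r)$. Variation of constants, forwards for $Y_-$ and backwards for $Y_+$, gives $\sup|Y|/g\le C_1(1+\varepsilon_0\sup|Y|/g)$. Take $\varepsilon_0=1/(2C_1)$. ∎

The next proof counts the energy gained in successive passages between saddles, as in the theory of separatrix crossing [12].

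**Proposition 5.5 (Behaviour near a singular cubic).** *If $K_n$ tends to a singular value $h_*\neq h_\varphi$, then $P(r)$ tends to a node of $\mathcal C_{h_*}$.*

*Proof.* By Proposition 3.1, $h_*$ is hyperbolic. Near each node $N_j$, the function $K(z,\cdot)$ has a critical point $N_j(z)$ with critical value $c_j(z)\to h_*$. Both are convergent power series in $z^{-1/\nu}$. Put

$$
Y=P-N_j(z),\qquad w_j=z\,\big(K-c_j(z)\big).
$$

Choose open balls of a small radius $\delta_0$ about the nodes. For large $r$ and $P$ in the $j$th ball, $Y$ satisfies the hypothesis of Lemma 5.4 with $H=e^{i\varphi}DX(N_j)$ and some fixed $c$. Since $c_j'=k_z(z,N_j(z))$, equation (2.3) gives $(K-c_j)'=O(|Y|/r)$ there. Thus

$$
|w_j|\le Cr|Y|^2,\qquad |dw_j/dr|\le C|Y|.
\tag{5.2}
$$

If $P$ eventually remains in one ball, Lemma 5.4 with $q\to\infty$ proves the claim. Suppose instead that the closed set $\mathcal T$ of times at which $P$ is outside all the balls is unbounded.

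*Step 1: passages.* Let $0<\delta<\delta_0$. By compactness, there is $T$ with the following property. Every orbit on $\mathcal C_{h_*}$ that is outside the balls at $s=0$ lies within $\delta/2$ of its end nodes for $|s|\ge T$, and these two tails contribute at most $\delta$ to $\int\vartheta$.

Take $s_1\in\mathcal T$ large, and let $s_{k+1}$ be the first point of $\mathcal T$ after $s_k+T$. Lemma 5.1 shows that

$$
s_{k+1}-s_k\to\infty.
\tag{5.3}
$$

We call $[s_k-T,s_k+T]$ a *passage* and $[p_k,q_k]=[s_k+T,\,s_{k+1}-T]$ a *stay*. Below, $k$ is large in terms of $\delta$, and the constants in $O(\delta)$ do not depend on $\delta$.

During a stay, $P$ lies in one ball, and $|Y|\le\delta$ at both ends. At the ends of passages, $K-c_i\to0$; also $zc_i'\to0$. So (5.1) and Section 3.1 show that a passage changes every $w_i$ by $J+O(\delta)$, where $J=-\kappa\int\vartheta\neq0$ is a fixed number.

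*Step 2: stays.* On a stay $[p,q]$ at $N_j$, Lemma 5.4 gives

$$
|Y|\le C\delta\big(e^{-\mu(r-p)}+e^{-\mu(q-r)}\big)+C/r.
\tag{5.4}
$$

Call the stay *short* if $q-p\le\log^2q$, and *long* otherwise.

On a short stay, (5.2) and (5.4) bound the variation of $w_j$ by $O(\delta)+O(\log(q/p))=O(\delta)$. The same bound holds for every $w_i$, because $w_i-w_j=z(c_j-c_i)$ has derivative $O(r^{-1/\nu})$.

On a long stay, $Y=O(1/r)$ at the times $p+\frac12\log^2p$ and $q-\frac12\log^2q$. By (5.2), $w_j=O(1/r)$ at those times, and hence $w_j=O(\delta)$ at $p$ and at $q$.

We now fix $\delta$ so that all the errors $O(\delta)$ in Steps 1 and 2 are at most $|J|/10$.

*Step 3: there are finitely many long stays.* Suppose that a long stay at $N_j$ is followed, after $l\ge1$ passages and $l-1$ short stays, by a long stay at $N_i$. At the start of the latter, the function

$$
\Delta_{ji}=\frac{w_j-w_i}{J}=\frac{z(c_i-c_j)}{J}
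$$

satisfies $|\Delta_{ji}-l|\le3l/10$. So $\Delta_{ji}\ne0$ and $|\arg\Delta_{ji}|<\pi/4$ there. The argument of a non-zero function meromorphic in $z^{-1/\nu}$ has a limit along $\Gamma$. Hence, if the succession $j\to i$ occurs infinitely often, then $\operatorname{Re}\Delta_{ji}>0$ for all large $r$.

If there were infinitely many long stays, the successions that occur infinitely often would contain a cycle, possibly of length one. This is impossible, since the sum of the $\Delta_{ji}$ around a cycle vanishes identically.

*Step 4: conclusion.* All late stays are short, so $|w_j|\ge c_1k$ throughout the $k$th stay, for some $c_1>0$. At its midpoint, (5.2) and (5.4) give

$$
c_1k\le Cp_ke^{-\mu(q_k-p_k)}+C/p_k .
$$

With $\sigma_k=s_k/k$, this yields $s_{k+1}-s_k\le C_2+\mu^{-1}\log\sigma_k$. By (5.3), $\sigma_k\to\infty$. But then

$$
(k+1)(\sigma_{k+1}-\sigma_k)=s_{k+1}-s_k-\sigma_k<0
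$$

for all large $k$, a contradiction. ∎

**Theorem 5.6.** *Consider a system (2.2) with $\operatorname{Re}\kappa>0$, for example (2.1), and a path $\Gamma$ of direction $\varphi$. For every solution, and every way of passing its singular points, exactly one of the following holds.*

*(a) $P(r)$ tends to an equilibrium that does not lie on $\mathcal C_{h_\varphi}$.*

*(b) $\Omega$ is a non-empty compact connected subset of $\mathcal C_{h_\varphi}$, invariant under the real flow of $e^{i\varphi}X$.*

*If $\varphi$ is not resonant, then in case (b) we have $\Omega=\mathcal C_{h_\varphi}$. Moreover, for every continuous $f$ on $\mathbb{CP}^2$, the mean $r^{-1}\int_{r_0}^rf(P(s))\,ds$ then tends to the Haar average of $f$ over this torus.*

*For every $\varphi$, the initial values $P(r_0)$ for which (a) can occur form a set of Hausdorff dimension at most $2$ in $\mathbb C^2=\mathbb R^4$.*

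*Proof.* The alternative follows from Propositions 5.3 and 5.5 and Lemma 5.1. The set $\Omega$ is non-empty, compact and connected because $P(r)$ is a continuous curve in a compact space.

For non-resonant $\varphi$, the flow on $\mathcal C_{h_\varphi}$ is an irrational linear flow. Given $\varepsilon>0$, there is $T$ such that the mean of $f$ over any orbit segment of length $T$ is within $\varepsilon$ of its Haar average. By Lemma 5.1, the same holds within $2\varepsilon$ on all remote arcs of $\Gamma$ of length $T$. This proves equidistribution, and hence $\Omega=\mathcal C_{h_\varphi}$.

For the last assertion, fix a node off $\mathcal C_{h_\varphi}$ and a large integer $p$. Let $D$ be the difference of two solutions that remain in a small ball about this node for $r\ge p$. Lemma 5.4, with $c=0$ and $q\to\infty$, gives $|D(p)|\le C|D_-(p)|$. The values of such solutions at time $p$ therefore lie on a Lipschitz graph over a complex line.

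Every continuation from $r_0$ to $p$ can be carried out along one of countably many polygonal paths. Each of these defines a biholomorphism between open subsets of $\mathbb C^2$. The exceptional initial values thus lie in countably many sets of dimension at most $2$. ∎

**Theorem 5.7.**

1. *Suppose that $\varphi\notin\frac\pi2\mathbb Z$ and that (b) holds. There are $\rho,T>0$ such that, from every sufficiently remote arc of $\Gamma$ of length $T$, singular points of all three types are reached by paths of length less than $\rho$. If $\varphi$ is not resonant, $\rho$ can be taken arbitrarily small.*
2. *Every solution has singular points of arbitrarily large modulus on its Riemann surface, unless it is a convergent power series in $z^{-1/\nu}$ near the end of $\Gamma$.*

*Proof.* (1) For a solution $Q$ on $\mathcal C_{h_\varphi}$, the set $Q^{-1}(b_j)$ is a coset of the period lattice. Choose $\rho$ and $T$ so that every segment of direction $\varphi$ and length $T$ passes within $\rho/2$ of every coset. In a non-resonant direction, this is possible for any $\rho$.

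Given a sequence of arcs tending to infinity, Lemma 5.1 supplies a limit $Q$ along a subsequence. Continue from the segment towards a nearby point of $Q^{-1}(b_j)$, avoiding other poles. Continuous dependence and Lemma 2.1 give the required singular point for all late arcs of the subsequence. So the assertion cannot fail along any sequence.

(2) Suppose that, for some $R_1>R_0$, no singular point is reached from the end of $\Gamma$ within $|z|>R_1$. Every compact $C^1$ arc extends to a path of some direction. By Theorem 4.2(1) and the monodromy theorem, $P$ is holomorphic on the part of $\Sigma$ over $|z|>R_1$.

It is bounded for $|z|\ge R_1+1$. Otherwise, rescaling at points $z_n$ by $|P(z_n)|\to\infty$ would give a non-zero solution of $X_0$. Such a solution is either elliptic or of the form $\mathrm{const}/(\tau-\tau_0)$. It has a pole, so Lemma 2.1 would produce a singular point.

By the theorems of Montel and Liouville, all limits of translates $P(z_n+\cdot)$ with $|z_n|\to\infty$ are equilibria. By connectedness, $P$ tends to a single equilibrium $N$. The bounded function $D(z)=P(e^{2\pi i\nu}z)-P(z)$ then satisfies $D'=(DX(N)+o(1))D$.

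By Lemma 5.4, $D$ decays exponentially in both directions along the boundary of the half-plane $\operatorname{Im}(e^{-i\pi/4}z)>R_1+1$. The Poisson integral of $\log|D|$ is therefore $-\infty$, so $D\equiv0$. Thus $P$ is a bounded single-valued function of $z^{-1/\nu}$, and is holomorphic at $z^{-1/\nu}=0$. ∎

By Remark 2.2, part (1) gives infinitely many points at which $y_1$ tends to zero, and infinitely many at which it tends to infinity.

We finally return to $\mathrm P_{\rm IV}$ and to the limit set of [9], which is taken in Okamoto's space as $z\to\infty$ in all directions at once. Let $\mathcal K$ be the union of the proper transforms of the curves $\mathcal C_{h_\varphi}$, $0\le\varphi\le\pi$, in the fibre over $z=\infty$.

**Corollary 5.8.** *The limit set of every solution of $\mathrm P_{\rm IV}$ is contained in $\mathcal K$. For any values of the parameters, it equals $\mathcal K$ for all initial values outside a set of Hausdorff dimension at most $2$.*

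*Proof.* In Okamoto's space, the vector field is holomorphic off the infinity set, up to and including $z=\infty$ [9, Appendix A]. So the convergence in Lemma 5.1 holds in that space.

Let $z_n\to\infty$. The solution is single-valued in $z^{1/2}$, so after passing to a subsequence we may assume that $\arg z_n\to\varphi$ and $|z_{n+1}|\ge2|z_n|$. The chords $z_{n+1}-z_n$ then have limiting direction $\varphi$, and the $z_n$ lie on a path of that direction. Theorem 5.6 gives the inclusion, since the equilibria lie on $\mathcal C_{h_0}\cup\mathcal C_{h_{\pi/2}}$.

For equality, apply Theorem 5.6 to paths from one initial point in a countable dense set of non-resonant directions. Outside the union of the exceptional sets, the limit set contains all the corresponding curves. It is closed, $h_\varphi$ is continuous and $E$ is an open map, so it contains $\mathcal K$. ∎

## Appendix A. Calculations

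### A.1 The resonance conditions

Put $y_0=-2a-y_1-y_2$ and $\alpha_0=a_x-\alpha_1-\alpha_2$. Then (1.1) becomes

$$
\frac{dy_j}{dx}=y_j(y_{j-1}-y_{j+1})-2\alpha_j,\qquad j\in\mathbb Z/3 .
$$

By symmetry, it suffices to treat a point $x_*$ of type $0$.

With $s=x-x_*$, Lemma 2.1 gives $y_1\sim1/s$ and $dy_2/dx=(2+o(1))y_2/s+O(1)$. Hence $y_2=O(s)$. If the solution is single-valued near $x_*$, it is meromorphic there, and the first equation of (1.1) gives $y_1=1/s-a(x_*)+O(s)$. Therefore

$$
\frac{dy_2}{dx}=\Big(\frac2s+O(s)\Big)y_2-2\alpha_2 .
$$

Comparing the coefficients of $s$ shows that $d\alpha_2/dx$ vanishes at $x_*$.

### A.2 Legendre's relation

Put $w=-2-u-v$, so that $uvw=h$ on $\mathcal C_h$, and measure $\tau$ from the pole under consideration. At $b_0$ we have $v=O(\tau^2)$, and at $b_2$ we have $u=O(\tau^2)$. So $v\,du$ is holomorphic at both points.

At $b_1$ we have $w=O(\tau^2)$ and

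$$
v\,du=-d\big(\tfrac12u^2+2u\big)-w\,du,
$$

which has no residue. The equation $u_\tau=u(u+2+2w)$ gives $u=-1/\tau+O(1)$ and $\frac12u^2+2u=\frac12u_\tau+u+O(\tau)$. Hence $\tau v\,du$ has residue $-1$. Integrating this form around a period parallelogram gives (3.1).

### A.3 Integrals between nodes

On the normalisation of each component of a singular cubic, $\vartheta$ is exact, and all non-constant orbits of a given hyperbolic direction have the same ordered end points.

On the side $v=0$ of $\mathcal C_0$, we have $\vartheta=\frac23du$, so the integral is $\pm\frac43$. The map $(u,v)\mapsto(v,-2-u-v)$ preserves $X$ and $\vartheta$ and permutes the sides. The value is therefore the same on all three.

On $\mathcal C_{-8/27}$, put $u+\frac23=\xi$ and $v+\frac23=\psi\xi$. Then

$$
\xi=\frac23\cdot\frac{1+\psi+\psi^2}{\psi(1+\psi)},\qquad
\vartheta=-\xi^2\,d\psi=-\frac49\,d\Big(\psi-\frac1\psi-\frac1{1+\psi}\Big).
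$$

The node corresponds to $\psi=e^{\pm2\pi i/3}$, so the integral is $\pm4i/\sqrt3$.

## References

1. M. Bertola, *Boutroux curves with external field: equilibrium measures without a minimization problem*, arXiv:0705.3062.
2. P. Boutroux, *Recherches sur les transcendantes de M. Painlevé et l'étude asymptotique des équations différentielles du second ordre*, Ann. Sci. École Norm. Sup. (3) **30** (1913), 255–375.
3. J. J. Duistermaat and N. Joshi, *Okamoto's space for the first Painlevé equation in Boutroux coordinates*, arXiv:1010.5563.
4. B. Eynard and S. Oukassi, *Existence of Boutroux curves, g-functions and spectral networks from Newton's polygon*, arXiv:2411.11608.
5. P. Howes and N. Joshi, *Global asymptotics of the second Painlevé equation in Okamoto's space*, Constr. Approx. **39** (2014), 11–41.
6. N. Joshi, *Tritronquée solutions of perturbed first Painlevé equations*, Teoret. Mat. Fiz. **137** (2003), 188–192.
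7. N. Joshi and M. D. Kruskal, *The Painlevé connection problem: an asymptotic approach. I*, Stud. Appl. Math. **86** (1992), 315–376.
8. N. Joshi and E. Liu, *Asymptotic behaviours given by elliptic functions in $P_I$–$P_V$*, arXiv:1712.00191.
9. N. Joshi and M. Radnović, *Asymptotic behaviour of the fourth Painlevé transcendents in the space of initial values*, arXiv:1412.3541.
10. A. A. Kapaev, *Global asymptotics of the fourth Painlevé transcendent*, Steklov Mathematical Institute preprint, 1996.
11. T. Kecker and G. Filipuk, *Regularising transformations for complex differential equations with movable algebraic singularities*, arXiv:2101.03432.
12. A. I. Neishtadt, *Passage through a separatrix in a resonance problem with a slowly-varying parameter*, J. Appl. Math. Mech. **39** (1975), 594–605.
13. S. Shimomura, *Kapaev's global asymptotics of the fourth Painlevé transcendents. Elliptic asymptotics*, arXiv:2410.20347.
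14. N. Steinmetz, *A unified approach to the Painlevé transcendents*, Ann. Acad. Sci. Fenn. Math. **42** (2017), 17–49.
15. M. Struwe, *Variational Methods*, 4th ed., Springer, 2008.
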